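\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Conserved currents from a single braid move}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fendley showed that a lattice model built from a braided tensor category has a conserved fractional-spin current when its Boltzmann weights obey a linear constraint involving only twist factors and fusion rules. I derive this constraint in a few lines from the axioms of a braiding. The currents on two neighbouring strands are conjugate under the braid generator, so the conservation law is diagonal in the fusion channels. No $F$ symbols, quantum dimensions or tetrahedral symmetry are needed. The argument also gives the exact converse, and extends to objects that are neither simple nor self-dual.
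\end{abstract}

\section{Introduction}

Solutions of the Yang-Baxter equation are often best found by solving a linear equation instead. Jimbo obtained one by requiring that the $R$ matrix intertwine representations of a quantum affine algebra \cite{Jimbo}. Zhang, Gould and Bracken, and then Delius, Gould and Zhang, reduced it to a rule for the ratios of the eigenvalues of $R$, one for each edge of a ``tensor product graph'' \cite{ZGB,DGZ}. On the lattice, such an intertwining relation is the conservation law of a non-local current \cite{BF}. The same law later appeared in the study of discrete holomorphicity \cite{Cardy,IWWZ}.

Fendley showed that the quantum group can be dispensed with \cite{Fendley}. He defined the currents in any braided tensor category, and proved that they are conserved when the weights obey the constraint \eqref{central} below. His derivation brings the four diagrams in the conservation law to a common form. Each requires an $F$ move, and two require several twists as well. An identity expressing the tetrahedral symmetry of the $F$ symbols then shows that all these symbols cancel, along with the quantum dimensions.

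The purpose of this paper is to give a proof in which they never appear. Sliding the end of the current through one crossing shows that the currents on adjacent strands obey $J_2=BJ_1B^{-1}$, with $B$ the braid generator. Since $B$ and the Boltzmann weight are diagonal in the same basis, the constraint can then be read off.

Two earlier works are close to this argument. Placing the linear equation between projectors is the method of \cite{ZGB,DGZ}. The quantum-group counterpart of $J_2=BJ_1B^{-1}$ is equation (3.19) of \cite{DGZ}, obtained there by setting the spectral parameter to zero in Jimbo's equation, whose solution is known to exist from the quantum affine algebra. What I add is that the relation holds for every current in every braided category, directly by the axioms, and that it suffices for Fendley's result. The way of writing the two currents as morphisms is that of Manolopoulos and Runkel \cite{MR}, who used $J_1+J_2$ to define a tensor product of perturbed defects in conformal field theory.

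In section \ref{sec:models} I recall the axioms and the lattice models, and in section \ref{sec:currents} I write out the currents and their conservation law. The proof is in section \ref{sec:proof}. Section \ref{sec:examples} contains examples and extensions, none of which is needed for the proof.

\section{Lattice models and braiding}
\label{sec:models}

\subsection{The rules of the category}

A diagram, read from bottom to top, stands for a morphism in a $\mathbb{C}$-linear braided tensor category. As usual I suppress the associators, as the coherence theorem permits. The identity object is $0$, and $1$ denotes an identity morphism. The braiding is a family of invertible morphisms $c_{x,y}:x\otimes y\to y\otimes x$, drawn with $x$ passing over $y$, with $c_{0,x}=c_{x,0}=1$. It obeys two axioms \cite{JS}. \emph{Naturality} lets any $f:x\to x'$ and $g:y\to y'$ slide through a crossing:
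\begin{align}
c_{x',y'}\,(f\otimes g)=(g\otimes f)\,c_{x,y}\ .
\label{natural}
\end{align}
The \emph{hexagon} axiom says that two strands may be crossed one at a time:
\begin{align}
c_{x\otimes y,z}=(c_{x,z}\otimes 1)(1\otimes c_{y,z})\ ,\qquad
c_{x,y\otimes z}=(1\otimes c_{x,z})(c_{x,y}\otimes 1)\ .
\label{hexagon}
\end{align}

\subsection{The Boltzmann weights}

Every edge of the square lattice carries the same simple object $\rho$. As in \cite{Fendley}, I take the category to be semisimple with self-dual objects, and each simple object $a$ to occur at most once in $\rho\otimes\rho$. These assumptions are relaxed in section \ref{sec:examples}. For each such \emph{channel} $a$ there are vertices $p_a:\rho\otimes\rho\to a$ and $i_a:a\to\rho\otimes\rho$, normalised so that the projectors $P_a=i_ap_a$ obey
\begin{align}
P_aP_b=\delta_{ab}P_a\ ,\qquad \sum_aP_a=1\ .
\label{proj}
\end{align}
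By Schur's lemma, any morphism from $\rho\otimes\rho$ to itself is a combination of these projectors. In particular, the Boltzmann weight $R$ and the braid generator $B=c_{\rho,\rho}$ are
\begin{align}
R=\sum_aA_aP_a\ ,\qquad B=\sum_a\beta_aP_a\ .
\label{RB}
\end{align}
The amplitudes $A_a$ are the unknowns. The non-zero numbers $\beta_a$ are fixed by the category, and are the twist factors called $\Omega_a^{\rho\rho}$ in \cite{Fendley}.

The same $R$ defines two kinds of model. In a \emph{geometric model}, one places $R$ at every vertex of the lattice, and the partition function is the evaluation of the resulting diagram. In a \emph{height model}, the states are fusion trees with a row of $\rho$ strands, and $R$ acts by being glued to two adjacent strands.

\section{Conserved currents}
\label{sec:currents}

\subsection{Terminating a strand}

A current is made by ending a strand labelled by a simple object $\phi$ on an edge of the lattice. Ending it requires a non-zero vertex $v:\phi\otimes\rho\to\rho$, which exists when $\rho\in\phi\otimes\rho$. The $\phi$ strand passes over every $\rho$ strand it meets, so by naturality its path can be moved across the vertices of the lattice.

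Given two $\rho$ strands and a $\phi$ strand arriving from the left, the latter may end on the first, or cross the first and end on the second. These two currents are the morphisms from $\phi\otimes\rho\otimes\rho$ to $\rho\otimes\rho$ given by
\begin{align}
J_1=v\otimes 1\ ,\qquad J_2=(1\otimes v)(c_{\phi,\rho}\otimes 1)\ .
\label{Jdef}
\end{align}
A two-strand operator written to the right of a current leaves $\phi$ alone, so that $J_1R$ means $J_1(1\otimes R)$.

\subsection{The conservation law}

Label the four edges meeting at a vertex by the points of the compass. The conservation law in section 3.3 of \cite{Fendley} is
\begin{align}
J_{\rm S}+\mu J_{\rm W}=J_{\rm N}+\mu J_{\rm E}\ ,
\label{compass}
\end{align}
with $\mu$ any complex number. The $\phi$ strand leaves horizontal edges upward and vertical edges leftward, so in all four terms it can be led away through the north-west face. Now turn the picture anticlockwise by 45 degrees. This face is then on the left, the edges W and S are the left and right inputs of $R$, and N and E are its left and right outputs. The insertions on W, S, N and E are therefore $RJ_1$, $RJ_2$, $J_1R$ and $J_2R$ respectively, and \eqref{compass} reads
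\begin{align}
R\,(\mu J_1+J_2)=(J_1+\mu J_2)\,R\ .
\label{cons}
\end{align}

This one relation covers both kinds of model. Its four terms are diagrams in a small disc around the vertex, with the same five strands crossing the boundary. Completing them by any common diagram outside the disc is a linear operation, and so preserves \eqref{cons}. Completing with the rest of the lattice, including the other end of the $\phi$ strand, gives \eqref{compass} for the correlators of the geometric model. Gluing onto a fusion tree gives it for the operators of the height model.

\section{Solving the conservation law}
\label{sec:proof}

The two currents are related by one braid move. Applying \eqref{natural} with $f=v$ and $g=1$, and then \eqref{hexagon}, gives
\begin{align}
BJ_1=c_{\rho,\rho}\,(v\otimes1)=(1\otimes v)\,c_{\phi\otimes\rho,\rho}
=(1\otimes v)(c_{\phi,\rho}\otimes1)(1\otimes c_{\rho,\rho})=J_2B\ .
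\label{slide}
\end{align}
With $\phi$ drawn dashed, the two ends of this equation are
\[
\begin{tikzpicture}[baseline=(current bounding box.center),scale=0.85,thick]
\draw (1.4,0)--(1.4,0.7) to[out=90,in=-90] (0.7,1.7)--(0.7,2);
\draw[white,line width=6pt] (0.7,0.7) to[out=90,in=-90] (1.4,1.7);
\draw (0.7,0)--(0.7,0.7) to[out=90,in=-90] (1.4,1.7)--(1.4,2);
\draw[dashed] (0,0) to[out=90,in=200] (0.7,0.55);
\fill (0.7,0.55) circle (2pt);
\end{tikzpicture}
\qquad=\qquad
\begin{tikzpicture}[baseline=(current bounding box.center),scale=0.85,thick]
\draw (1.4,0) to[out=90,in=-90] (0.7,1)--(0.7,2);
\draw[white,line width=6pt] (0.7,0) to[out=90,in=-90] (1.4,1);
\draw (0.7,0) to[out=90,in=-90] (1.4,1)--(1.4,2);
\draw[white,line width=6pt] (0.4,1.35)--(1.0,1.56);
\draw[dashed] (0,0)--(0,0.8) to[out=90,in=200] (0.4,1.35)--(1.4,1.7);
\fill (1.4,1.7) circle (2pt);
\end{tikzpicture}\quad.
\]
Write $T_{ba}=P_bJ_1P_a$. Placing \eqref{slide} between $P_b$ and $P_a$ gives $P_bJ_2P_a=(\beta_b/\beta_a)\,T_{ba}$. Doing the same to the difference of the two sides of \eqref{cons} therefore gives
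\begin{align}
P_b\Big(R\,(\mu J_1+J_2)-(J_1+\mu J_2)\,R\Big)P_a
=\left[A_b\Big(\mu+\frac{\beta_b}{\beta_a}\Big)-A_a\Big(1+\mu\frac{\beta_b}{\beta_a}\Big)\right]T_{ba}\ .
\label{block}
\end{align}
The projectors sum to $1$, so a morphism vanishes exactly when all these blocks do. Thus \emph{the current is conserved if and only if}
\begin{align}
\boxed{\quad A_b\,(\beta_b+\mu\beta_a)=A_a\,(\beta_a+\mu\beta_b)\qquad\text{whenever }\ T_{ba}\neq0\,.\quad}
\label{exact}
\end{align}
The block $T_{ba}$ contains the factor $p_bJ_1(1\otimes i_a)$, a morphism from $\phi\otimes a$ to $b$. It therefore vanishes unless the multiplicity $N_{a\phi}^b$ of $b$ in $a\otimes\phi$ is non-zero. Imposing the equation in \eqref{exact} for all channels with $N_{a\phi}^b\ne0$ hence guarantees a conserved current.

This is Fendley's result, except that he writes it using the factor $\Omega_\rho^{\rho a}$ for twisting the legs $\rho$ and $a$ of a vertex, rather than its two $\rho$ legs. The translation needs only the same two axioms. Let $\eta:0\to\rho\otimes\rho$ be the cup, which obeys $B\eta=\beta_0\eta$. Bending the left or the right input of $p_a$ upward gives the non-zero vertices
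\[
\ell_a=(1\otimes p_a)(\eta\otimes1)\ ,\qquad r_a=(p_a\otimes1)(1\otimes\eta)\ ,
\]
and the twist factor is defined by $c_{\rho,a}\,\ell_a=\Omega_\rho^{\rho a}\,r_a$. With $B_{12}=B\otimes1$ and $B_{23}=1\otimes B$, the axioms give $c_{\rho,a}(1\otimes p_a)=(p_a\otimes1)B_{23}B_{12}$ and $B_{12}B_{23}(\eta\otimes1)=1\otimes\eta$. Hence
\[
c_{\rho,a}\,\ell_a=\beta_0\,(p_a\otimes1)B_{23}(\eta\otimes1)
=\beta_0\,(p_a\otimes1)B_{12}^{-1}(1\otimes\eta)=\frac{\beta_0}{\beta_a}\,r_a\ ,
\]
so that $\Omega_\rho^{\rho a}=\beta_0/\beta_a$. (A Frobenius-Schur sign in the convention for cups would not depend on $a$, and so drops out of what follows.) Substituting into \eqref{exact} shows that \emph{for any $\mu$, the current is conserved in both the geometric and the height model if}
\begin{align}
\boxed{\quad\frac{A_b}{A_a}=\frac{\Omega_\rho^{\rho b}+\mu\,\Omega_\rho^{\rho a}}{\Omega_\rho^{\rho a}+\mu\,\Omega_\rho^{\rho b}}\qquad\text{whenever }\ N_{a\phi}^b\neq0\,,\quad}
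\label{central}
\end{align}
with the equation cross-multiplied should a denominator vanish. This is the formula in section 4 of \cite{Fendley}, and the proof is complete.

\section{Examples and extensions}
\label{sec:examples}

\paragraph{A check on conventions.}
In $su(2)_k$ with $q=e^{i\pi/(k+2)}$, the channels are integer spins and $\beta_{a+1}/\beta_a=-q^{-2(a+1)}$. A current with $\phi=1$ changes the channel by at most one, and \eqref{exact} is automatic for $a=b$. It is therefore conserved when
\[
\frac{A_{a+1}}{A_a}=\frac{1-\mu q^{-2(a+1)}}{\mu-q^{-2(a+1)}}\ ,
\]
as found in \cite{Fendley}. Taking $\rho=\frac12$ gives the completely packed loop model.

\paragraph{When the constraint is not necessary.}
The morphism $p_bJ_1(1\otimes i_a)$ is a triangle with three sides $\rho$ and legs $\phi,a,b$. Up to non-zero factors, its value is the $F$ symbol cancelled in \cite{Fendley}. By \eqref{exact}, the constraint \eqref{central} is necessary for each pair $a,b$ where this symbol is non-zero. The distinction between $T_{ba}\ne0$ and $N_{a\phi}^b\neq0$ is the analogue of that between the tensor product graph and its extended version in \cite{DGZ}. The following example shows that it cannot be ignored in the converse.

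Take $su(2)_6$ with $\rho=\frac32$ and $\phi=2$. The channels are $0,1,2,3$, and the pairs of distinct channels with $N_{a\phi}^b\ne0$ are $\{0,2\}$, $\{1,2\}$ and $\{1,3\}$. The triangle vanishes exactly when the tetrahedron made by joining its three legs does. By the $q$-Racah formula \cite{KR,KL}, an $su(2)_k$ tetrahedron is proportional to
\[
\sum_{z=\max t_i}^{\min s_j}\frac{(-1)^z\,[z+1]!}{\prod_{i=1}^4[z-t_i]!\ \prod_{j=1}^3[s_j-z]!}\ ,\qquad [n]=\frac{q^n-q^{-n}}{q-q^{-1}}\ ,
\]
where the $t_i$ are the sums of the spins at its four vertices and the $s_j$ the sums around its three quadrilaterals. For $\{a,b\}=\{1,2\}$ these are $t=(4,5,5,5)$ and $s=(6,6,7)$. The sum has two terms and equals $([7]-1)\,[6]!/[2]$, which vanishes because $[7]=1$ for $k=6$. Thus $T_{12}=T_{21}=0$. Once $A_0/A_2$ and $A_1/A_3$ obey \eqref{central}, the current is conserved for every value of $A_1/A_2$.

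\paragraph{Dropping the assumptions.}
The derivation of \eqref{exact} used only \eqref{proj}, \eqref{RB} and \eqref{slide}, and the last of these holds for any morphism $v$ in any braided category. So $\rho$ and $\phi$ need not be simple or self-dual, fusion multiplicities are allowed, and the category need be neither semisimple nor finite. All that is required is a finite complete set of orthogonal projectors diagonalising both $B$ and $R$. Self-duality was used only to rewrite the answer in terms of $\Omega_\rho^{\rho a}$.

\paragraph{Parafermions without a braided category.}
The $\mathbb{Z}_M$ clock models discussed in \cite{Fendley} come from a Tambara-Yamagami category, which has no braiding for $M>2$ \cite{Siehler}. The argument nonetheless applies, because \eqref{slide} can be checked by hand. Let $\omega=e^{2\pi i/M}$. The weight at position $j$ is a function of an operator $X_j$ with $X_j^M=1$, and with a suitable choice of phases the parafermions \cite{FK} obey
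\[
X_j\psi_j=\omega\,\psi_jX_j\ ,\qquad \psi_{j+1}=-\omega^{\frac12}\,\psi_jX_j\ .
\]
Let $P_a$ project onto $X_j=\omega^a$, and set $J_1=\psi_j$ and $J_2=\psi_{j+1}$. Then $J_1P_a=P_{a+1}J_1$ and $J_2P_a=-\omega^{a+\frac12}J_1P_a$. Take for $B$ the Gaussian braid generator (see e.g.\ \cite{GJ}) with $\beta_a=e^{-i\pi a(M-a)/M}$. Since $\beta_M=\beta_0$ and $\beta_{a+1}/\beta_a=-\omega^{a+\frac12}$, indeed $BJ_1=J_2B$, and \eqref{exact} becomes
\[
A_{a+1}\big(\mu-\omega^{a+\frac12}\big)=A_a\big(1-\mu\,\omega^{a+\frac12}\big)\ .
\]
These $M$ equations are consistent around the cycle, as the product over $a$ of either bracket is $1+\mu^M$. They give the Fateev-Zamolodchikov weights \cite{FZ}, whose conserved current was found in \cite{RC}.

\section{Conclusions}

The constraint for a conserved current depends only on twist factors and fusion rules because the conservation law contains only one independent insertion of the current. The other three come from multiplying it by $R$ and conjugating by $B$, both of which are diagonal in the fusion channels. The $F$ symbols enter only through the common factor $T_{ba}$ in \eqref{block}, where they decide whether an equation is present but cannot affect its form.

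Like the original derivation, this one concerns current conservation alone, and does not show that the resulting weights solve the Yang-Baxter equation. It also leaves open the case where fusion multiplicities allow $R$ not to commute with $B$. There \eqref{slide} still eliminates $J_2$ from \eqref{cons}, but what remains is a matrix equation in the multiplicity spaces.

\end{document}
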